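\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QD}{\mathrm{QD}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{A Lossless Reduction from Quartet Distance to Counting 4-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quartet distance of two unrooted trees on the same $n$ leaves is the number of four-leaf sets on which the trees disagree. Dudek and Gawrychowski [STOC 2019] proved that computing it is equivalent to counting 4-cycles, up to polylogarithmic factors. They obtained time $\Ot(\min\{n^{1.48},nd^{0.77}\})$ when both trees have degree at most $d$. With the recent bound $\omega\le 9/4$ for matrix multiplication, their exponents become $16/11\approx1.4545$ and $45/64\approx0.703$.

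We give a new reduction that runs in $\Oh(n\log n)$ time and makes the equivalence exact. For every $\gamma>1$, the quartet distance can be computed in $\Oh(n^\gamma)$ time if and only if the 4-cycles of a multigraph with $m$ edges can be counted in $\Oh(m^\gamma)$ time. Combined with the new bounds for rectangular matrix multiplication, the reduction yields an $\Oh(n^{1.4402})$ time algorithm for arbitrary trees. It also yields an $\Oh(nd^{0.626}\log n)$ time algorithm, with no hidden logarithms, when just \emph{one} of the trees has degree at most $d$. The previous bound of this kind was $\Oh(nd\log n)$.
\end{abstract}

\section{Introduction}

The evolutionary history of a set of species is usually drawn as a tree whose leaves are the species. Different data sets and inference methods give different trees, so one needs to measure how far apart two trees are. Four leaves of an unrooted tree either split into two pairs separated by an edge, forming one of three \emph{butterflies}, or meet at a single node, forming a \emph{star}. Estabrook, McMorris and Meacham~\cite{EMM85} proposed comparing trees through these local shapes.

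\begin{definition}
The \emph{quartet distance} $\QD(T_1,T_2)$ of two trees with the same leaves is the number of four-leaf sets whose shape in $T_1$ differs from their shape in $T_2$.
\end{definition}

For binary trees the distance can be computed in $\Oh(n\log n)$ time~\cite{BFP04}. Nodes of high degree, which arise when the data do not determine a branching order, make the problem harder. Brodal et al.~\cite{BFMPS13} achieved $\Oh(nd\log n)$ time for maximum degree $d$. Holt, Johansen and Brodal~\cite{HJB14} showed that $d$ can be taken to be the smaller of the two maximum degrees.

Dudek and Gawrychowski~\cite{DG19} identified the source of the difficulty: the problem is equivalent to counting 4-cycles in a sparse graph. Their reduction turns an $\Oh(m^\gamma)$ time counting algorithm into an $\Ot(n^\gamma)$ time algorithm for the quartet distance, where $\Ot$ hides polylogarithmic factors. Their analysis loses a factor of $\log^6n$.

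\begin{question}\label{q:exact}
Do the two problems have the same complexity up to a constant factor?
\end{question}

Their $\Ot(nd^{0.77})$ bound is proved when both trees have degree at most $d$. Because of the hidden logarithms, it improves on $\Oh(nd\log n)$ only when $d$ exceeds a large power of $\log n$.

\begin{question}\label{q:degree}
Can we beat $\Oh(nd\log n)$ for every nonconstant $d$, assuming a degree bound on only one of the trees?
\end{question}

\paragraph{Fine grained complexity.}
In a graph with $m$ edges, triangles can be counted in about $m^{2\omega/(\omega+1)}$ time~\cite{AYZ97}. For 4-cycles the known bound is about $m^{(4\omega-1)/(2\omega+1)}$. It was obtained by Yuster and Zwick~\cite{YZ04} for detecting directed cycles, and by Vassilevska Williams et al.~\cite{VWWY15} for counting. Even detecting an undirected 4-cycle is conjectured to need $m^{4/3-o(1)}$ time~\cite{DKS17}, and by~\cite{DG19} this conjecture rules out near-linear time for the quartet distance.

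The value of $\omega$ changed in 2026. OpenAI~\cite{OAI26a} proved $\omega\le9/4$, and Uzna\'nski~\cite{Uzn26} extended the method to rectangular products (see also~\cite{ABZ26}). To make the comparison fair, we evaluate all earlier bounds at $\omega=9/4$. The exponents $1.48$ and $0.77$ of~\cite{DG19} then become $16/11$ and $45/64$.

\paragraph{Our contribution.}
We answer Question~\ref{q:exact} positively for multigraphs, and we answer Question~\ref{q:degree} positively. Both answers come from one reduction, Theorem~\ref{thm:reduction}. In $\Oh(n\log n)$ time it writes the quartet distance as a known integer minus the number of 4-cycles in a collection of small bipartite multigraphs. Throughout, the edges of a multigraph are counted with multiplicity and all algorithms are deterministic.

\begin{theorem}\label{thm:equivalence}
Fix $\gamma>1$. The quartet distance of trees on $n$ leaves can be computed in $\Oh(n^\gamma)$ time if and only if the 4-cycles of a multigraph with $m$ edges can be counted in $\Oh(m^\gamma)$ time. If the 4-cycles of a \emph{simple} graph can be counted in $\Oh(m^\gamma)$ time, then the quartet distance can be computed in $\Oh(n^\gamma\log n\,(\log\log n)^3)$ time.
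\end{theorem}

\begin{theorem}\label{thm:algorithm}
Let $d$ be the smaller of the maximum degrees of two trees on $n$ leaves. For every fixed $\eps>0$, their quartet distance can be computed within each of the following time bounds:
\begin{enumerate}[label=(\roman*)]
\item $\Oh(n^{(13-\sqrt{19})/6+\eps})$, and in particular $\Oh(n^{1.4402})$;
\item $\Oh(nd^{5/8+\eps}\log n)$;
\item $\Oh(n^{2+4y-\sqrt{12y^2+8y}+\eps})$, provided that $d\le n^y$ for a fixed $y\in[8/13,1]$.
\end{enumerate}
\end{theorem}

Bound (iii) is the best of the three for $8/13<y<(5+\sqrt{19})/12\approx0.78$. Table~\ref{tab:bounds} compares the results with earlier ones.\footnote{We recall that the sharper bound $\Ot(\min\{n^{1.16}d^{0.43},nd^{0.69}\})$, corresponding to $n^{2-2/\omega}d^{1/\omega}$ and $nd^{(\omega-1)/2}$, has also been stated for two trees of degree at most $d$. We believe it is due to the authors of~\cite{DG19}, but cannot give a reference. We therefore do not claim the exponent $5/8$ as new when both degrees are bounded and logarithms are ignored. Bound (iii) is polynomially below $n^{2-2/\omega}d^{1/\omega}=n^{10/9}d^{4/9}$ for $y>8/13$.}

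\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Setting & Earlier bound, with $\omega=9/4$ & This paper\\\hline
arbitrary trees & $\Oh(n^{1.4546})$~\cite{DG19} & $\Oh(n^{1.4402})$\\
one tree of degree $\le d$ & $\Oh(nd\log n)$~\cite{HJB14} & $\Oh(nd^{0.626}\log n)$\\
both trees of degree $\le d$ & $\Ot(nd^{0.704})$~\cite{DG19} & $\Oh(nd^{0.626}\log n)$\\
loss in reducing to multigraphs & polylogarithmic~\cite{DG19} & constant\\
loss in reducing to simple graphs & $\log^6n$~\cite{DG19} & $\log n\,(\log\log n)^3$
\end{tabular}
\caption{Earlier and new bounds.}\label{tab:bounds}
\end{table}

The new ingredients are the reduction and the use of a degree bound on only one side. The exponent $1.4402$ is what the degree-splitting scheme of~\cite{YZ04,VWWY15} gives with the rectangular bounds of~\cite{Uzn26}, and there our contribution is only the optimization. The result one would most like is to determine the true exponent, or at least to count 4-cycles as quickly as triangles. We fall short of this: we do not beat degree splitting on its hardest inputs.

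\paragraph{Overview of the methods.}
As in~\cite{DG19}, the hard part is to count the sets that are stars in both trees. For a fixed pair of centres these are the matchings of size four in a bipartite multigraph, and counting those amounts to counting 4-cycles.

Dudek and Gawrychowski decompose the two trees independently, which produces $\Oh(n\log^2n)$ pairs of clusters connected through range queries. We decompose only $T_1$ in advance. For each of its nodes we contract $T_2$ to the leaves below the light children of that node, and only then decompose the contracted tree. Three counters on each node and edge retain everything we need about the discarded leaves. The work for a node is then bounded by the entropy of the sizes of its light children, and these bounds telescope. Contraction with telescoping costs goes back to~\cite{BFP04,BFMPS13}, and Brodal and Mampentzidis~\cite{BM17} used contracted trees with counters for the triplet distance. Merging rows that contain no relevant leaf is an idea from~\cite{DG19}.

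Finally, we remove the heavy and upper branches at both centres before counting any 4-cycles. The remaining instances have sizes that decay geometrically, so the reduction loses only a constant factor.

\section{Preliminaries}

We use the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary.

\paragraph{Multigraphs.}
We identify a bipartite multigraph with its matrix $M$ of edge multiplicities. It has $|M|=\sum_{r,c}M[r,c]$ edges and $\nnz(M)$ nonzero entries. We store only the nonzero entries, and we drop zero rows and columns. Let $\mu_k(M)$ be the number of matchings with $k$ edges, and let
\[
C_4(M)=\sum_{r<r',\;c<c'}M[r,c]\,M[r,c']\,M[r',c]\,M[r',c'],
\qquad \Phi(M)=\tr\big((MM^{T})^2\big).
\]

\begin{lemma}\label{le:linear}
In $\Oh(\nnz(M))$ time we can compute $\mu_2(M)$, the difference $\Phi(M)-4C_4(M)$, and the number of 4-cycles through a given row or column.
\end{lemma}
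\begin{proof}
Inclusion-exclusion over equal rows and equal columns gives
\begin{align*}
2\mu_2(M)&=|M|^2-\sum_r\Big(\sum_cM[r,c]\Big)^2-\sum_c\Big(\sum_rM[r,c]\Big)^2+\sum_{r,c}M[r,c]^2,\\
\Phi(M)-4C_4(M)&=\sum_r\Big(\sum_cM[r,c]^2\Big)^2+\sum_c\Big(\sum_rM[r,c]^2\Big)^2-\sum_{r,c}M[r,c]^4.
\end{align*}
The number of 4-cycles through row $r$ is
\[
\frac12\sum_{r'\ne r}\Big[\Big(\sum_cM[r,c]M[r',c]\Big)^2-\sum_cM[r,c]^2M[r',c]^2\Big].
\]
After copying row $r$ into an array, one pass over the entries evaluates this sum. Columns are symmetric.
\end{proof}

\paragraph{Trees.}
Internal nodes have degree at least 3, and we assume $n\ge4$. A \emph{branch} at an internal node $v$ of $T$ is the leaf set of a component of $T-v$. Four leaves form a star exactly when they lie in four different branches at some node, and that node is unique.

For internal nodes $u\in T_1$ and $v\in T_2$, let $M_{u,v}$ have a row for each branch at $u$ and a column for each branch at $v$. Each entry is the size of the intersection of the two branches, so the edges of $M_{u,v}$ are the leaves. If $R$ is the number of sets that form the same butterfly in both trees, then
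\begin{equation}\label{eq:qd}
\QD(T_1,T_2)=\binom n4-R-\sum_{u,v}\mu_4(M_{u,v}).
\end{equation}

\begin{fact}[Brodal et al.~{\cite[Section 7.3, quantity $A$]{BFMPS13}}]\label{fact:butterflies}
For trees of arbitrary degrees, $R$ can be computed in $\Oh(n\log n)$ time.
\end{fact}

In a rooted tree, let $s_v$ be the number of leaves below $v$. One child $c$ of $v$ with the largest $s_c$ is \emph{heavy}. The other children are \emph{light}, and they satisfy $s_c\le s_v/2$. Following heavy children partitions the nodes into \emph{heavy paths}, each ending at a leaf.

\begin{lemma}\label{le:geometric}
Let $w_v$ be the number of leaves below the light children of $v$ in a rooted tree with $s$ leaves. For $\gamma>1$ we have $\sum_vw_v^\gamma\le s^\gamma/(1-2^{1-\gamma})$.
\end{lemma}
\begin{proof}
Summing over the children $c$ of an internal node $v$,
\[
s_v^\gamma-\sum_cs_c^\gamma=\sum_cs_c\,(s_v^{\gamma-1}-s_c^{\gamma-1})
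\ge(1-2^{1-\gamma})\,s_v^{\gamma-1}w_v\ge(1-2^{1-\gamma})\,w_v^\gamma .
\]
The left-hand sides telescope to at most $s^\gamma$.
\end{proof}

\section{Reduction from Counting 4-Cycles to Quartet Distance}

In this section we relate matchings to 4-cycles and encode a multigraph as a pair of trees. We then show how to pass from multigraphs to simple graphs.

\subsection{Matchings and 4-Cycles}

The next lemma is from~\cite{DG19}. We give a short proof that avoids their case analysis.

\begin{lemma}\label{le:matchings}
The difference $\mu_4(M)-C_4(M)$ can be computed in $\Oh(\nnz(M))$ time.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be partitions of $\{1,2,3,4\}$. Define $h(P,Q)$ as the sum of $\prod_{t=1}^4M[r_t,c_t]$ over all sequences $(r_t)$ constant on the blocks of $P$ and $(c_t)$ constant on the blocks of $Q$. M\"obius inversion in the partition lattice, applied to the rows and to the columns, gives
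\[
24\,\mu_4(M)=\sum_{P,Q}\nu(P)\,\nu(Q)\,h(P,Q),\qquad
\nu(P)=\prod_{b\in P}(-1)^{|b|-1}(|b|-1)!\,.
\]
Form a bipartite graph on the blocks of $P$ and $Q$, in which edge $t$ joins the two blocks containing $t$. Suppose that merging parallel edges leaves a forest. Then we evaluate $h(P,Q)$ from the leaves of the forest inwards, using a constant number of products of a vector with an entrywise power of $M$ or $M^T$. This takes $\Oh(\nnz(M))$ time.

Otherwise the four edges form a 4-cycle, so $P$ and $Q$ are two different partitions into two pairs. There are six such choices, and each has $\nu(P)=\nu(Q)=1$ and $h(P,Q)=\Phi(M)$. Thus $24\mu_4(M)-6\Phi(M)$ is computable in linear time, and Lemma~\ref{le:linear} completes the proof.
\end{proof}

\subsection{From Multigraphs to Quartet Distance}

We use the construction of~\cite{DG19}, with binary subtrees in place of stars. This controls the degrees and allows parallel edges.

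\begin{theorem}\label{thm:converse}
Let $M$ have $m$ edges, $a\ge4$ rows and $b\ge4$ columns. In $\Oh(m\log m)$ time we can construct trees $T_1,T_2$ on $m$ leaves, of maximum degrees $a$ and $b$, and an integer $F$ such that $C_4(M)=F-\QD(T_1,T_2)$.
\end{theorem}
\begin{proof}
The leaves are the edges of $M$. For each row, build any rooted binary tree whose leaves are the edges of that row. Join the roots to a new node $u$ to obtain $T_1$. Build $T_2$, with centre $v$, from the columns in the same way.

Only $u$ and $v$ have degree above 3, and $M_{u,v}=M$. Hence \eqref{eq:qd} reads $\mu_4(M)=\binom m4-R-\QD(T_1,T_2)$. Apply Fact~\ref{fact:butterflies} and Lemma~\ref{le:matchings}.
\end{proof}

If $M$ has fewer than four rows or fewer than four columns, Lemma~\ref{le:linear} gives $C_4(M)$ directly. For an arbitrary multigraph, delete the loops and let $M$ be the symmetric adjacency matrix. Then $|M|$ is twice the number of edges and $C_4(M)$ is twice the number of 4-cycles.

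\subsection{From Multigraphs to Simple Graphs}

Dudek and Gawrychowski use $\Oh(\log^4m)$ calls for this step. Chinese remaindering brings the number down.

\begin{lemma}\label{le:layers}
Let $X_1,\ldots,X_4$ be zero-one matrices with $m$ ones in total. Then $\tr(X_1X_2X_3X_4)$ is a signed sum of the numbers of 4-cycles in 16 simple bipartite graphs with at most $m$ edges each.
\end{lemma}
\begin{proof}
Take four disjoint vertex layers in cyclic order, and place the edges of $X_t$ between layers $t$ and $t+1$. The trace counts the 4-cycles that use all four edge sets. Apply inclusion-exclusion over the subsets of these edge sets.
\end{proof}

\begin{lemma}\label{le:simple}
If $|M|=m$, then $C_4(M)$ can be computed from $\Oh(\log m\,(\log\log m)^3)$ counts of 4-cycles in simple graphs with $\Oh(m)$ edges. The additional time is $\Oh(m)$ per count.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:linear} it suffices to find $\Phi(M)$, which is at most $m^4$. This value is determined by its residues modulo $\Oh(\log m/\log\log m)$ primes $p=\Oh(\log m)$. For each such prime, reduce the entries modulo $p$ and expand them in binary. This gives $M\equiv\sum_j2^jM_j$ with $\Oh(\log\log m)$ zero-one matrices $M_j$, each having at most $m$ ones. Then
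\[
\Phi(M)\equiv\sum_{i,j,k,l}2^{i+j+k+l}\tr(M_iM_j^TM_kM_l^T)\pmod p .
\]
Lemma~\ref{le:layers} evaluates each of the $\Oh((\log\log m)^4)$ traces.
\end{proof}

\section{From Quartet Distance to Counting 4-Cycles}

This section proves our main reduction.

\begin{theorem}\label{thm:reduction}
Let $T_1,T_2$ have $n$ leaves and maximum degrees $d_1,d_2$. In $\Oh(n\log n)$ time we can compute an integer $F$ and bipartite multigraphs $K_1,K_2,\ldots$, called \emph{cores}, such that
\[
\QD(T_1,T_2)=F-\sum_iC_4(K_i)
\]
and the following hold:
\begin{enumerate}[label=(\alph*)]
\item every core has at most $d_1$ rows, at most $d_2$ columns and at most $n$ edges;
\item $\sum_i\nnz(K_i)=\Oh(n\log n)$;
\item $\sum_i|K_i|^\gamma=\Oh(n^\gamma)$ for every fixed $\gamma>1$.
\end{enumerate}
\end{theorem}

Fix a leaf $\rho$ of $T_1$ and root the rest of $T_1$ at the neighbour of $\rho$. For an internal node $u$, we partition the leaves into three sets:
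\begin{itemize}
\item $A_u$, the leaves not below $u$, including $\rho$;
\item $L_u$, the leaves below the light children of $u$;
\item $B_u$, the leaves below the heavy child of $u$.
\end{itemize}
Number the leaves in depth-first order, visiting the heavy child last. Then each $L_u$, and the leaf set below each node, is an interval. We will charge the work for $u$ to
\[
H_u=\sum_{c\text{ light child of }u}s_c\log\frac{2|L_u|}{s_c}\;\ge\;|L_u|.
\]

\subsection{Summaries of the Second Tree}

Let $(A,S,B)$ be an ordered partition of the leaves with $|S|\ge2$, where $A$ and $B$ may be empty. Let $T_2[S]$ be the smallest subtree of $T_2$ that contains $S$. A branch at an internal node $v$ of $T_2[S]$ is \emph{bare} if it is disjoint from $S$. Every leaf outside $S$ belongs to exactly one bare branch, at exactly one node. We associate three numbers with $v$:
\begin{itemize}
\item $\alpha(v)$, the number of leaves of $A$ in the bare branches at $v$;
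\item $\beta(v)$, the number of leaves of $B$ in the bare branches at $v$;
\item $\pi(v)$, the number of pairs in $A\times B$ that lie in two different bare branches at $v$.
\end{itemize}

\begin{definition}
The \emph{summary} of $(A,S,B)$ is the tree obtained from $T_2[S]$ by suppressing the nodes of degree 2. Each remaining internal node stores its triple $(\alpha,\beta,\pi)$. Each edge stores the sum of the triples of the nodes suppressed in it.
\end{definition}

A summary has size $\Oh(|S|)$. Replacing each triple by $(\alpha+\beta,0,0)$ turns it into the summary of $(A\cup B,S,\emptyset)$. We call this operation \emph{resetting}.

\begin{lemma}\label{le:shrink}
Let $(A',S',B')$ be a partition with $A'\supseteq A$, $B'\supseteq B$ and $|S'|\ge2$. Given the summary of $(A,S,B)$ and the new class of each leaf of $S$, we can compute the summary of $(A',S',B')$ in $\Oh(|S|)$ time.
\end{lemma}
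\begin{proof}
Let $Y$ be the subtree of the old summary spanned by $S'$. A node suppressed in an edge of $Y$ has exactly two branches that meet $S$, and both of them meet $S'$. Its bare branches, and hence its triple, do not change.

At an internal node $v$ of $Y$, the old bare branches remain bare. In addition, each edge that leaves $Y$ at $v$ leads to one new bare branch. Let $a$ and $b$ be the numbers of leaves of $A'$ and $B'$ in that branch. We obtain them by summing $\alpha$ and $\beta$ over the edge and everything behind it, and adding the leaves of $S$ behind it according to their new classes. We then update the triple of $v$ by
\[
(\alpha,\beta,\pi)\leftarrow(\alpha+a,\ \beta+b,\ \pi+a\beta+b\alpha).
\]
The discarded parts are disjoint, so all these updates take linear time. Finally, suppress the nodes of degree 2 in $Y$ and add up the corresponding triples.
\end{proof}

\begin{lemma}\label{le:split}
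Suppose that $S$ is divided into consecutive nonempty intervals $S_1,\ldots,S_k$. From the summary of $(A,S,B)$ we can compute the summaries of
\[
(A\cup S_1\cup\dots\cup S_{j-1},\ S_j,\ B\cup S_{j+1}\cup\dots\cup S_k)
\]
for all $j$ with $|S_j|\ge2$, in total time $\Oh\big(\sum_j|S_j|\log(2|S|/|S_j|)\big)$.
\end{lemma}
\begin{proof}
Choose $j$ so that the intervals before $S_j$ contain at most $|S|/2$ leaves in total, and likewise those after it. Apply Lemma~\ref{le:shrink} to the prefix, to $S_j$ and to the suffix, skipping any set with fewer than two leaves. Then recurse on the prefix and on the suffix.

A call takes time linear in the size of its set, and this size at least halves at each level. Thus any interval $S_i$ takes part in at most $1+\log(|S|/|S_i|)$ calls.
\end{proof}

\begin{lemma}\label{le:all}
We have $\sum_uH_u=\Oh(n\log n)$. The summaries of $(A_u,L_u,B_u)$ for all $u$ with $|L_u|\ge2$ can be computed in $\Oh(n\log n)$ time.
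\end{lemma}
\begin{proof}
Process the heavy paths of $T_1$ from the top down. Consider a path $u_1,\ldots,u_k,z$ with $k\ge1$, where $z$ is a leaf. We assume that we have the summary of $(A_{u_1},S,\emptyset)$, where $S$ is the set of leaves below $u_1$. For the first path, this summary is computed directly in $\Oh(n)$ time.

Apply Lemma~\ref{le:split} to the intervals $L_{u_1},\ldots,L_{u_k},\{z\}$. This produces the required summaries for $u_1,\ldots,u_k$. For each of them, apply Lemma~\ref{le:split} again, dividing $L_{u_j}$ among the light children of $u_j$, and reset the results. This supplies the initial summaries for the heavy paths that start at these children.

Charge the cost of each interval evenly to its leaves. Suppose a leaf lies below a light child $c$ of $u_j$. On this path it is charged a constant times
\[
\log\frac{2s_{u_1}}{|L_{u_j}|}+\log\frac{2|L_{u_j}|}{s_c}=2+\log\frac{s_{u_1}}{s_c}.
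\]
The next heavy path met by this leaf starts at $c$, so the logarithms telescope. A leaf has at most $\log n$ light ancestors, and it pays a further $\Oh(\log n)$ on the path that it ends. Its total charge is therefore $\Oh(\log n)$. The second terms on the left sum, over all leaves and paths, to exactly $\sum_uH_u$.
\end{proof}

\subsection{Counting Stars with a Given Centre}

Fix $u\in T_1$ and write $s=|L_u|$. Call the light children of $u$ \emph{colours}, and let $s_i$ be the number of leaves of colour $i$. The rows of $M_{u,v}$ are $A_u$, $B_u$ and the colours. A matching of size four therefore contains two leaves of $L_u$ in different branches at $v$. So we may assume that $s\ge2$ and that $v$ is an internal node of $T_2[L_u]$.

Root the summary of $(A_u,L_u,B_u)$ at one of its leaves, and choose heavy children according to the numbers of leaves of $L_u$ below them. The branches at $v$ now fall into four kinds: one \emph{upper} branch, one \emph{heavy} branch, some \emph{light} branches, and the bare branches. If $v$ is suppressed, its only lower branch that meets $L_u$ counts as heavy, and it has no light branches.

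A colour is \emph{present} at $v$ if it occurs in a light branch at $v$, and \emph{absent} otherwise. We define three objects.
\begin{itemize}
\item The core $K_{u,v}$ is the submatrix of $M_{u,v}$ formed by the present colours and the light branches.
\item The matrix $N$ is obtained from $M_{u,v}$ by adding all bare columns into one column and all absent rows into one row. It consists of the core and at most three further rows and three further columns.
\item The number $\pi'(v)$ counts the pairs of leaves of two different absent colours, with the first leaf in the upper branch and the second in the heavy branch.
\end{itemize}

\begin{lemma}\label{le:merge}
Let $N'$ be $N$ without the rows $A_u$ and $B_u$, and let $N''$ be $N$ without the upper and heavy columns. Then
\[
\mu_4(M_{u,v})=\mu_4(N)+\pi(v)\,\mu_2(N')+\pi'(v)\,\mu_2(N'')+\pi(v)\,\pi'(v).
\]
If $v$ is suppressed, then $\mu_4(M_{u,v})=\pi(v)\,\pi'(v)$.
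\end{lemma}
\begin{proof}
Bare columns are nonzero only in the rows $A_u$ and $B_u$. Absent rows are nonzero only in the upper and heavy columns. Hence a matching uses at most two bare columns and at most two absent rows, and there are four cases.

If it uses at most one of each, it is a matching of $N$, and every matching of $N$ arises in this way. If it uses two bare columns and at most one absent row, its edges in the bare columns occupy the rows $A_u$ and $B_u$. They can be chosen in $\pi(v)$ ways, and the other two edges form an arbitrary matching of $N'$. The case of two absent rows and at most one bare column is symmetric. If it uses two of each, the two pairs of edges can be chosen independently, in $\pi(v)\pi'(v)$ ways.

If $v$ is suppressed, all colours are absent. Then $N$ has at most three rows, $N'$ has one row, and $N''$ has at most one column, so the first three terms vanish.
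\end{proof}

All nodes suppressed in one edge of the summary have the same value of $\pi'$. Their total contribution is this value times the counter $\pi$ stored on the edge.

\begin{lemma}\label{le:node}
Given the summary of $(A_u,L_u,B_u)$, in $\Oh(H_u)$ time we can list the nonempty cores $K_{u,v}$ and compute $\sum_v\big(\mu_4(M_{u,v})-C_4(K_{u,v})\big)$. In particular, $\sum_v\nnz(K_{u,v})=\Oh(H_u)$.
\end{lemma}
\begin{proof}
Subtree sums of the counters $\alpha$ and $\beta$ give the numbers of leaves of $A_u$ and $B_u$ in every upper, heavy and light branch at every unsuppressed node. This takes $\Oh(s)$ time.

Next, process the heavy paths below the root of the summary one at a time, handling each path after all paths that hang from it. Scan a path from its leaf upwards. During the scan we maintain an array in which $q_i$ is the number of leaves of colour $i$ below the current node. We also maintain the two sums $\sum_iq_i$ and $\sum_iq_i(s_i-q_i)$. At the top of the path, we store the list of pairs $(i,q_i)$ with $q_i>0$ and clear these entries of the array.

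On reaching an internal node $v$, the stored lists of its light children are exactly the columns of $K_{u,v}$. For a present colour $i$, the value of $q_i$ before adding these lists is its entry in the heavy column. The value of $s_i-q_i$ after adding them is its entry in the upper column. For the set $I$ of absent colours, $q_i$ does not change, and
\begin{equation}\label{eq:piprime}
\pi'(v)=\Big(\sum_{i\in I}(s_i-q_i)\Big)\Big(\sum_{i\in I}q_i\Big)-\sum_{i\in I}q_i(s_i-q_i).
\end{equation}
We obtain these three sums from $s$ and the maintained totals by subtracting the terms of the present colours. The first two sums are also the two entries of the merged absent row.

Thus we construct $N$ and $\pi'(v)$ in $\Oh(\nnz(K_{u,v}))$ time. Within the same time, Lemmas~\ref{le:merge}, \ref{le:matchings} and~\ref{le:linear} give $\mu_4(M_{u,v})-C_4(N)$. We then delete the at most six rows and columns of $N$ outside the core, one at a time, counting the 4-cycles through each by Lemma~\ref{le:linear}. This gives $C_4(N)-C_4(K_{u,v})$.

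After processing any node of the path, including its leaf, we handle the nodes suppressed in the edge above it. This takes constant time, using \eqref{eq:piprime} with $I$ equal to the set of all colours.

The total time is $\Oh(s)$ plus the total length of the stored lists, so it remains to bound the latter. If the top of one heavy path lies below the top of another, it has at most half as many leaves. Hence the tops with between $2^j$ and $2^{j+1}-1$ leaves have disjoint subtrees. Colour $i$ occurs in at most $\min\{s_i,s/2^j\}$ of their lists. Over all $j$, it therefore occurs in at most
\[
\sum_{j\ge0}\min\{s_i,s/2^j\}\le s_i\Big(3+\log\frac{s}{s_i}\Big)
\]
lists. Summing over the colours gives $\Oh(H_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Compute $R$ by Fact~\ref{fact:butterflies} and the summaries by Lemma~\ref{le:all}, and apply Lemma~\ref{le:node} to each summary. By \eqref{eq:qd}, this determines $F$. The running time and (b) follow from $\sum_uH_u=\Oh(n\log n)$. Property (a) holds because $K_{u,v}$ is a submatrix of $M_{u,v}$.

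For (c), note that $|K_{u,v}|$ is the number of leaves below the light children of $v$ in the summary for $u$. Apply Lemma~\ref{le:geometric} to each summary, and then to $T_1$:
\[
\sum_{u,v}|K_{u,v}|^\gamma\le\frac{1}{1-2^{1-\gamma}}\sum_u|L_u|^\gamma\le\frac{n^\gamma}{(1-2^{1-\gamma})^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Given an algorithm for the quartet distance, Theorem~\ref{thm:converse} and the remarks after it count 4-cycles in $\Oh(m^\gamma+m\log m)=\Oh(m^\gamma)$ time. Given an algorithm for multigraphs, run it on every core. By Theorem~\ref{thm:reduction}(c), the total time is $\Oh(n^\gamma)$. Given an algorithm for simple graphs, first apply Lemma~\ref{le:simple} to each core.
\end{proof}

\section{Faster Algorithm for Quartet Distance}

It remains to count the 4-cycles in the cores. We work directly with the integer matrices, so the running time depends on $\nnz$ and not on the multiplicities.

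\paragraph{Rectangular products.}
We use the following result. The case $k=1$ is due to OpenAI~\cite{OAI26a}.

\begin{theorem}[Uzna\'nski~{\cite[Corollary 1.2]{Uzn26}}]\label{thm:mm}
Over any field of characteristic zero and for every $k\ge1/2$, the exponent of multiplying an $N\times N^k$ matrix by an $N^k\times N$ matrix is at most $1+k+\frac1{4k}$.
\end{theorem}

Matrix multiplication exponents do not depend on the order of the three dimensions. Put
\[
g(p,q)=q\cdot2^{(\log p)^2/(4\log q)}.
\]
For $1\le p\le q$ and $q\ge2$, a product whose dimensions are at most $p,p,q$, in any order, then takes
\begin{equation}\label{eq:mm}
\Oh\big(p\cdot g(p,q)\cdot q^\eps\big)
\end{equation}
operations. The bound is uniform in $p$ and $q$: rounding $\log p/\log q$ up to a fixed fine grid leaves only finitely many shapes. Note that $g$ is increasing in $p$ and that $g(q,q)=q^{5/4}$.

The bound also holds on the word RAM. For each shape we use a fixed rational bilinear algorithm with its denominators cleared, and we divide exactly at the end. The recursion has depth $\Oh(\log q)$, so all numbers have $\Oh(\log n)$ bits.

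\paragraph{Splitting by degree.}
Part (ii) of the next lemma is the scheme of~\cite{YZ04,VWWY15}, written for weighted bipartite graphs. Part (i) is a variant that needs a bound on one side only.

\begin{lemma}\label{le:degrees}
Let $m=\nnz(K)$, $\Delta\ge1$ and $p=\lfloor m/\Delta\rfloor$. We can compute $C_4(K)$ in $\Oh(m\Delta)$ time plus a constant number of matrix products. Up to order, the dimensions of these products can be bounded by either of the following:
\begin{enumerate}[label=(\roman*)]
\item $\min\{p,d\},\ p,\ d$, if $K$ has at most $d$ rows;
\item $p,\ p,\ m/\sqrt\Delta$.
\end{enumerate}
If $p=0$, no product is needed.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:linear}, it suffices to compute
\[
\Phi(K)=\sum_{r,r',c,c'}K[r,c]\,K[r',c]\,K[r,c']\,K[r',c'].
\]
The degree of a row or column is its number of nonzero entries. Call it \emph{high} if its degree exceeds $\Delta$, \emph{low} if its degree is at most $\sqrt\Delta$, and \emph{medium} otherwise. Each side has at most $p$ high vertices, and at most $m/\sqrt\Delta$ vertices that are not low.

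Fix the classes $X,X',Y,Y'$ of $r,r',c,c'$, respectively. The corresponding part of the sum is $\sum_{r,r'}P[r,r']\,P'[r,r']$, where
\[
P=K[X,Y]\,K[X',Y]^T,\qquad P'=K[X,Y']\,K[X',Y']^T .
\]
If $Y$ is not the high class, there are at most $m\Delta$ walks $r,c,r'$ with $c\in Y$. Scanning them produces $P$ row by row in $\Oh(m\Delta)$ time. The same applies to $Y'$ and $P'$. This settles the case in which neither $Y$ nor $Y'$ is high. Transposing $K$ settles the case in which neither $X$ nor $X'$ is high. Since we may exchange $r$ with $r'$ and $c$ with $c'$, we can now assume that $X$ and $Y$ are high.

Compute $P$ as a dense product, of dimensions $|X|,|Y|,|X'|$. Compute $P'$ in the same way if $Y'$ is high, and by scanning walks otherwise. If $K$ has at most $d$ rows, then $|X|\le\min\{p,d\}$ and $|X'|\le d$, which proves (i).

For (ii), the same method works when $X'$ is not low, because then $|X'|\le m/\sqrt\Delta$. Its transpose works when $Y'$ is not low. If both classes are low, we enumerate the walks $r,c',r',c$ instead. There are at most $m\sqrt\Delta\sqrt\Delta=m\Delta$ of them. Grouping them by $r$ and keeping row $r$ in an array lets us read $K[r,c]$ in constant time.
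\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Name the trees so that $T_1$ has maximum degree $d$, and apply Theorem~\ref{thm:reduction}. Each core has at most $d$ rows and $m\le n$ nonzero entries. The values of $m$ sum to $\Oh(n\log n)$, so it is enough to bound the time per nonzero entry.

For (ii), use Lemma~\ref{le:degrees}(i) with $\Delta=d^{5/8}$. If $p\le d$, each product takes $\Oh(pd^{5/4+\eps})$ time by \eqref{eq:mm}. If $p>d$, we cut it into $\lceil p/d\rceil$ square products and obtain the same bound. Since $p\le m/d^{5/8}$, the time per entry is $\Oh(d^{5/8+\eps})$.

For the other two bounds, suppose that $0<x\le y\le1$ satisfy
\begin{equation}\label{eq:balance}
x+y+\frac{x^2}{4y}=2-x,
\end{equation}
and put $\Delta=n^{1-x}$. Then $p\le m/\Delta\le n^x$. By \eqref{eq:mm}, a product of dimensions at most $p,p,n^y$ takes time
\[
\Oh\Big(\frac m\Delta\,g(n^x,n^y)\,n^{\eps}\Big)
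=\Oh\big(m\,n^{x-1+y+x^2/(4y)+\eps}\big)=\Oh\big(m\,n^{1-x+\eps}\big).
\]
If all products have this form, the total time is $\Oh(n^{2-x+\eps}\log n)$. The logarithm is absorbed by adjusting $\eps$.

For (iii), the positive solution of \eqref{eq:balance} is $x=\sqrt{12y^2+8y}-4y$. It satisfies $x\le y$ exactly when $y\ge8/13$. As $d\le n^y$, Lemma~\ref{le:degrees}(i) gives products of the required form.

For (i), take $y=(1+x)/2$. Then $m/\sqrt\Delta\le n^y$, so Lemma~\ref{le:degrees}(ii) gives products of the required form. Equation \eqref{eq:balance} becomes $6x^2+2x-3=0$. Thus $x=(\sqrt{19}-1)/6$, and $2-x=(13-\sqrt{19})/6<1.44019$.
\end{proof}

\paragraph{Dependency on $d$.}
Because Theorem~\ref{thm:converse} controls the degrees, any improvement of the exponent $5/8$ would also speed up triangle counting.

\begin{proposition}
Fix $b>0$. Suppose that the quartet distance of two trees of degree at most $d$ can be computed in $\Ot(nd^b)$ time. Then the triangles of a graph with $m$ edges can be counted in $\Ot(m^{(1+2b)/(1+b)})$ time.
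\end{proposition}
\begin{proof}
Put $\Delta=m^{b/(1+b)}$. List the triangles that contain a vertex of degree at most $\Delta$, in $\Ot(m\Delta)$ time. The other vertices induce a graph on at most $2m/\Delta$ vertices. If $X$ is its adjacency matrix, it has $\tr(XXXI)/6$ triangles. By Lemma~\ref{le:layers} and Theorem~\ref{thm:converse}, this trace follows from a constant number of quartet distances with $n=\Oh(m)$ and $d=\Oh(m/\Delta)$. These take $\Ot(m(m/\Delta)^b)=\Ot(m\Delta)$ time.
\end{proof}

For $b=5/8$ the exponent is $18/13$, which is the bound of Alon, Yuster and Zwick~\cite{AYZ97} at $\omega=9/4$. Any smaller $b$ would beat that bound.

\paragraph{What remains open.}
For arbitrary trees, a gap remains between our exponent $1.4402$ and the conjectured lower bound $4/3$. Matching lower bounds for square and rectangular matrix multiplication have been announced~\cite{OAI26b,VW26}. We do not use them, but they indicate that faster dense products will not close the gap. We were unable to close any of it with the selected-entries algorithm of Alman and Vassilevska Williams~\cite{AV26}, whose products are much thinner than those in Lemma~\ref{le:degrees}. We also do not know whether the remaining loss for simple graphs in Theorem~\ref{thm:equivalence} can be removed.

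\begin{thebibliography}{99}
\small

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{AYZ97} N.~Alon, R.~Yuster, and U.~Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.

\bibitem{ABZ26} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{BFMPS13} G.~S. Brodal, R.~Fagerberg, T.~Mailund, C.~N.~S. Pedersen, and A.~Sand. Efficient algorithms for computing the triplet and quartet distance between trees of arbitrary degree. \emph{SODA}, 2013.

\bibitem{BFP04} G.~S. Brodal, R.~Fagerberg, and C.~N.~S. Pedersen. Computing the quartet distance between evolutionary trees in time $O(n\log n)$. \emph{Algorithmica} 38, 2004.

\bibitem{BM17} G.~S. Brodal and K.~Mampentzidis. Cache oblivious algorithms for computing the triplet distance between trees. \emph{ESA}, 2017.

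\bibitem{DKS17} S.~Dahlgaard, M.~B.~T. Knudsen, and M.~St\"ockel. Finding even cycles faster via capped $k$-walks. \emph{STOC}, 2017.

\bibitem{DG19} B.~Dudek and P.~Gawrychowski. Computing quartet distance is equivalent to counting 4-cycles. \emph{STOC}, 2019. arXiv:1811.06244.

\bibitem{EMM85} G.~F. Estabrook, F.~R. McMorris, and C.~A. Meacham. Comparison of undirected phylogenetic trees based on subtrees of four evolutionary units. \emph{Systematic Zoology} 34, 1985.

\bibitem{HJB14} M.~K. Holt, J.~Johansen, and G.~S. Brodal. On the scalability of computing triplet and quartet distances. \emph{ALENEX}, 2014.

\bibitem{OAI26a} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.

\bibitem{OAI26b} OpenAI. The matrix multiplication exponent is nine fourths. Preprint, November 2026.

\bibitem{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

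\bibitem{VW26} V.~Vassilevska Williams. The exponents for rectangular matrix multiplication are also tight. Manuscript, 2026.

\bibitem{VWWY15} V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu. Finding four-node subgraphs in triangle time. \emph{SODA}, 2015.

\bibitem{YZ04} R.~Yuster and U.~Zwick. Detecting short directed cycles using rectangular matrix multiplication and dynamic programming. \emph{SODA}, 2004.

\end{thebibliography}

\end{document}
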